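\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}

\title{A short proof of the Ore-degree bound on the clique number of the square of a line graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In 2017, Faron and Postle showed that every graph $G$ satisfies $\omega(L(G)^2)\le\frac13\sigma(G)^2$, and hence $\omega(L(G)^2)\le\frac43\Delta(G)^2$, where $\sigma(G)$ is the largest degree sum of two adjacent vertices. We give a half-page proof of their theorem in its strongest form, where degree sums are bounded only on the edges of the clique. The proof deletes the closed neighborhood of a vertex, applies induction, and adds the resulting inequalities over all vertices. It needs no extremal choice, case analysis or optimization.
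\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. Two edges of a graph $G$ are adjacent in $L(G)^2$, the square of its line graph, when they share an end or some edge of $G$ joins an end of one to an end of the other. The chromatic number of $L(G)^2$ is called the \emph{strong chromatic index} $\chi'_s(G)$. It is the subject of a 1985 conjecture of Erd\H{o}s and Ne\v{s}et\v{r}il (see~\cite{FGST1}).

\begin{conj}\label{conj:col}
Every graph $G$ satisfies $\chi'_s(G)\le\frac54\Delta(G)^2$.
\end{conj}

Balanced blow-ups of the $5$-cycle attain this value, and their edges are even pairwise adjacent in $L(G)^2$. For large $\Delta(G)$, Molloy and Reed~\cite{MR} were the first to lower the greedy coefficient $2$, and a recent preprint of Wang~\cite{Wang} reaches $1.3332$. Faudree, Gy\'arf\'as, Schelp and Tuza~\cite{FGST2} posed the corresponding problem for cliques.

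\begin{conj}\label{conj:clique}
Every graph $G$ satisfies $\omega(L(G)^2)\le\frac54\Delta(G)^2$.
\end{conj}

\'Sleszy\'nska-Nowak~\cite{Nowak} obtained the coefficient $\frac32$, and Faron and Postle~\cite{FP} obtained $\frac43$. Building on the latter work, Kumar, Mohar and Pragada~\cite{KMP} reached $\frac{2607}{1987}$. Very recently, Lu, Qiao, Ying and Song~\cite{LQYS} announced a proof of Conjecture~\ref{conj:clique} by weighted flag algebras. Our aim is not a smaller constant, but a short and elementary route to the theorem of Faron and Postle.

\subsection{Main Results}

Faron and Postle saw that the following parameter, unlike the maximum degree, is suited to induction.

\begin{defn}[Ore-degree]
For a subgraph $H$ of a graph $G$, put
$$\sigma_G(H)=\max_{uv\in E(H)}\bigl(d_G(u)+d_G(v)\bigr),$$
with $\sigma_G(H)=0$ when $H$ has no edges. We abbreviate $\sigma_G(G)$ to $\sigma(G)$.
\end{defn}

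Here is their theorem~\cite[Corollary 1.10]{FP}.

\begin{theorem}\label{main}
Let $H$ be a subgraph of a graph $G$ whose edges form a clique in $L(G)^2$. Then
$$|E(H)|\le\tfrac13\,\sigma_G(H)^2.$$
\end{theorem}

Taking a maximum clique and using $\sigma_G(H)\le\sigma(G)\le2\Delta(G)$ gives the following.

\begin{cor}
Every graph $G$ satisfies $\omega(L(G)^2)\le\frac13\sigma(G)^2\le\frac43\Delta(G)^2$.
\end{cor}

The proof in~\cite{FP} chooses an extremal edge of $H$, partitions the graph around it, applies induction to two bipartite subgraphs, and optimizes two competing bounds in three cases. We keep one observation from that proof: an edge of $H$ outside the neighborhood of a vertex $x$ must dominate $N_H(x)$, so deleting that neighborhood lowers the Ore-degree by at least $d_H(x)$. Kumar, Mohar and Pragada~\cite{KMP} use the observation in just this form, for bipartite $H$ and a vertex $x$ of maximum degree. What we change is that $x$ is not chosen at all. Each vertex gives an upper bound on $|E(H)|$, and the average of these bounds is at most $\frac13\sigma_G(H)^2$.

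Averaging over the deleted neighborhood is a known device. It appears in Shearer's bound for independent sets in triangle-free graphs~\cite{Shearer} and in Chao and Dong's proof of the Gan--Loh--Sudakov conjecture~\cite{CD}. When unrolled, our induction removes stars in a random order, so it is also related in spirit to the random orderings of Luo, Yu and Zhou~\cite{LYZ} and the random star forests of Wang~\cite{Wang}.

Faron and Postle derived Theorem~\ref{main} from the conditional result below~\cite[Theorem 1.9]{FP}. Our proof bypasses it. Since it has other uses, notably in~\cite{KMP}, we include a short proof of it as well. There the counting is theirs, and only the final optimization is new.

\begin{theorem}\label{conditional}
Let $\frac14\le a\le\frac13$, and let $H$ be a subgraph of a graph $G$ whose edges form a clique in $L(G)^2$. Suppose that $|E(F)|\le a\,\sigma_{G[V(F)]}(F)^2$ for each bipartite subgraph $F$ of $H$ with fewer edges than $H$. Then $|E(H)|\le\frac{1+a}{4}\,\sigma_G(H)^2$.
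\end{theorem}

Section~\ref{sec:gen} contains the entire proof of Theorem~\ref{main}. Section~\ref{sec:cond}, which is not needed for it, treats Theorem~\ref{conditional}. We write $N_G[x]=N_G(x)\cup\{x\}$, and for a vertex $x$ of $G$ outside $H$ we set $N_H(x)=\emptyset$ and $d_H(x)=0$.

\section{Proof of the General Result}\label{sec:gen}

We begin with the observation described above.

\begin{lemma}\label{drop}
Let $H$ be a subgraph of $G$ whose edges form a clique in $L(G)^2$. For $x\in V(G)$, put $G_x=G-N_G[x]$ and $H_x=H-N_G[x]$. Then $E(H_x)$ is a clique in $L(G_x)^2$, and $\sigma_{G_x}(H_x)\le\sigma_G(H)-d_H(x)$.
\end{lemma}

\begin{proof}
The first assertion holds because $G_x$ is an induced subgraph of $G$. For the second, we may assume that $H_x$ has an edge, since $d_H(x)\le\sigma_G(H)$. Let $uv\in E(H_x)$ and $w\in N_H(x)$. The edges $uv$ and $xw$ of $H$ are disjoint, so an edge of $G$ joins them. As $x$ is adjacent to neither $u$ nor $v$, the vertex $w$ is adjacent to one of them. Thus deleting $N_G[x]$ lowers $d_G(u)+d_G(v)$ by at least $d_H(x)$.
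\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}.]
We use induction on $n=|V(G)|$, the case $n=0$ being trivial. Write $m=|E(H)|$ and $\sigma=\sigma_G(H)$. For any $x\in V(G)$, each edge of $H$ either has an end in $N_G(x)$ or lies in $H_x$. So Lemma~\ref{drop} and induction give
\begin{equation}\label{local}
m\le\sum_{v\in N_G(x)}d_H(v)+\frac13\bigl(\sigma-d_H(x)\bigr)^2.
\end{equation}
We add these $n$ inequalities. By double counting,
$$\sum_{x}\sum_{v\in N_G(x)}d_H(v)=\sum_{v}d_G(v)d_H(v)=\sum_{uv\in E(H)}\bigl(d_G(u)+d_G(v)\bigr)\le\sigma m.$$
In particular $\sum_x d_H(x)^2\le\sum_x d_G(x)d_H(x)\le\sigma m$. Since $\sum_x d_H(x)=2m$, it follows that
$$\sum_x\bigl(\sigma-d_H(x)\bigr)^2=n\sigma^2-4\sigma m+\sum_x d_H(x)^2\le n\sigma^2-3\sigma m.$$
The sum of~\eqref{local} over all $x$ therefore yields
$$nm\le\sigma m+\frac13\bigl(n\sigma^2-3\sigma m\bigr)=\frac13n\sigma^2,$$
and so $m\le\frac13\sigma^2$.
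\end{proof}

\section{Proof of the Conditional Result}\label{sec:cond}

We obtain the two bounds of~\cite{FP} and then compare them after a change of variables.

\begin{proof}[Proof of Theorem~\ref{conditional}.]
Write $m=|E(H)|$ and $\sigma=\sigma_G(H)$, and assume that $m>0$. Choose $x$ with $p=d_H(x)$ as large as possible, and then $y\in N_H(x)$ with $q=d_H(y)$ as large as possible. These choices give
$$T:=\sum_{v\in N_G(x)}d_H(v)+\sum_{v\in N_G(y)}d_H(v)\le pq+\bigl(d_G(x)-p\bigr)p+d_G(y)p\le p(\sigma-p+q).$$

Let $F_x$ be the subgraph formed by the edges of $H$ with no end in $N_G(x)$ and exactly one end in $N_G(y)$. Define $F_y$ by exchanging $x$ and $y$. Both graphs are bipartite and omit the edge $xy$. Moreover $F_x\subseteq H_x$ and $F_y\subseteq H_y$, so Lemma~\ref{drop} and the hypothesis give $|E(F_x)|\le a(\sigma-p)^2$ and $|E(F_y)|\le a(\sigma-q)^2$.

Every edge of $H$ has an end in $N_G(x)\cup N_G(y)$, so it is counted at least once in $T$. An edge counted exactly once lies in $F_x$ or $F_y$. Hence
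$$m\le T\qquad\text{and}\qquad 2m\le T+a(\sigma-p)^2+a(\sigma-q)^2.$$
Put $r=1-(p+q)/\sigma\in[0,1]$ and $t=(p-q)/\sigma$. Substituting the bound on $T$, we obtain
\begin{align}
2m/\sigma^2&\le 1-r+rt-t^2,\label{first}\\
4m/\sigma^2&\le 1-r+rt-t^2+a\bigl((1+r)^2+t^2\bigr).\label{second}
\end{align}

If $r\ge\frac8{17}$, then~\eqref{first} and $rt-t^2\le\frac14r^2$ give
$$\frac{2m}{\sigma^2}\le\Bigl(1-\frac r2\Bigr)^2\le\Bigl(\frac{13}{17}\Bigr)^2<\frac58\le\frac{1+a}{2}.$$
If $r<\frac8{17}$, then~\eqref{second}, together with $a\le\frac13$ and $3rt-2t^2\le\frac98r^2$, gives
$$\frac{4m}{\sigma^2}\le1+a+\frac{r^2-r+3rt-2t^2}{3}\le1+a+\frac{r(17r-8)}{24}\le1+a.$$
In both cases $m\le\frac{1+a}{4}\sigma^2$.
\end{proof}

\end{document}
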